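\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}
{\theorembodyfont{\rmfamily}\newtheorem{comment}{Comment}[section]}

\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\par\vspace{3mm}}
\newcommand{\cq}{\hfill$\square$}

\begin{document}

\title{\bf THE CODING OF COMPLETE REAL TREES BY SEMICONTINUOUS FUNCTIONS}
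\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne proved that a compact real tree with a root, a compatible linear order and a finite measure charging every open interval of this order is coded by a unique minimal left-continuous function. We remove both the compactness and the condition on order intervals: minimal lower semicontinuous excursions with values in $[0,\infty]$ are in bijection with all the complete ordered real trees that are spanned by a finite measure. When the measure does charge order intervals, changing the excursion at countably many times gives a function that visits every point of the tree, and this function is Duquesne's exactly when the tree is compact. We show that the bijection is a homeomorphism of Polish spaces, for the convergence of ordered samples on one side and the convergence in measure and of epigraphs on the other. Finally, when the order is not prescribed, we find up to constants the best modulus of continuity that a lower bound on the measure guarantees for a coding function. For a power bound of exponent $p$ it is $\delta^{1/p}(\log 1/\delta)^{1-1/p}$, and in general no choice of order removes the logarithm.

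\vspace{3mm}
\noindent{\it MSC 2020 subject classifications}: Primary: 54F50, 60B05; secondary: 05C05, 06A05, 26A15, 54E35.

\vspace{3mm}
\noindent{\it Key words and phrases}: real tree, height function, linear order, lower semicontinuous excursion, Gromov-weak convergence, modulus of continuity.
\end{abstract}

\section{Introduction}

A metric space $(T,d)$ is a {\it real tree} if any two points $\sigma,\sigma'$ are the ends of a unique arc $\lgeo\sigma,\sigma'\rgeo$, and if this arc is isometric to an interval. Reversing a bracket removes the corresponding end. Our trees are always complete and have a root $\rho$. We use the following notation.
\begin{itemize}
\item $|\sigma|=d(\rho,\sigma)$ is the {\it height} of $\sigma$, and $\sigma(a)$ is the point of $\lgeo\rho,\sigma\rgeo$ at height $a$.
\item $\sigma\preceq\sigma'$ means that $\sigma$ is an {\it ancestor} of $\sigma'$, that is $\sigma\in\lgeo\rho,\sigma'\rgeo$; we write $\sigma\prec\sigma'$ if moreover $\sigma\neq\sigma'$. The highest common ancestor of $\sigma$ and $\sigma'$ is $\sigma\wedge\sigma'$. The {\it skeleton} $\Sk(T)$ is the set of points that have a strict descendant.
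\item For $0\le a<|\sigma|$, the set
$$B(\sigma,a)=\{\sigma'\in T:\ |\sigma\wedge\sigma'|>a\}$$
is called a {\it branch}, with {\it level} $a$ and {\it base} $\sigma(a)$. The branches of level $a$ are the connected components of the part of $T$ strictly above height $a$.
\end{itemize}

Since the work of Aldous \cite{Al} and Le Gall \cite{LG}, random real trees have commonly been described by functions; see \cite{Ev} for background. Let $M>0$ and let $\lambda$ be Lebesgue measure. For $f:[0,M]\to[0,\infty]$ with $f(0)=0$, set
$$m_f(s,t)=\inf_{[\min(s,t),\max(s,t)]}f\qquad{\rm and}\qquad d_f(s,t)=f(s)+f(t)-2m_f(s,t),$$
the second quantity being defined on $\{f<\infty\}$. Let $Q_f$ be the metric quotient of $(\{f<\infty\},d_f)$. It is rooted at the class of $0$, its points are compared through the infima of their classes, and it carries the image of $\lambda$. Duquesne \cite{Du} determined which compact trees arise in this way. His conditions on a linear order $\le$ and on a finite Borel measure $\mu$ can be put as follows.
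\begin{itemize}
\item[]({\bf Or1})\ If $\sigma\preceq\sigma'$, then $\sigma\le\sigma'$.
\item[]({\bf Or2})\ If $\sigma_1\le\sigma_2\le\sigma_3$, then $\sigma_1\wedge\sigma_3\preceq\sigma_2$.
\item[]({\bf Mes})\ If $\sigma_1<\sigma_2$, then $\mu(\{\sigma:\sigma_1<\sigma<\sigma_2\})>0$.
\end{itemize}
A linear order satisfying (Or1) and (Or2) is {\it compatible}. To single out one function, consider the set
$$S(f)=\{t:\ f(t)=m_f(s,t)<f(s)\ \hbox{for some } s<t\}$$
of times at which a point is visited after one of its strict descendants, and the condition
\begin{itemize}
\item[]({\bf Min})\ $\lambda(S(f))=0$.
\end{itemize}
A function satisfying (Min) is {\it minimal}. Let $\cH$ be the set of functions $f:[0,M]\to[0,\infty)$, $M>0$, that are left-continuous, have right limits $f(t+)\le f(t)$, and vanish at $0$. For these, $S(f)$ is the set of times of latter visit of \cite{Du} (see the proof of Lemma 3.7 there). Two trees are {\it equivalent} if there is an isometry from one onto the other that preserves root, order and measure. Theorem 1.1 of \cite{Du} states that a {\it compact} tree satisfying (Or1), (Or2) and (Mes) is equivalent to $Q_f$ for a unique minimal $f\in\cH$.

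Both compactness and (Mes) are serious restrictions. The first excludes all unbounded trees, and many bounded ones. The second already fails for a finite tree whose mass sits on its leaves. We shall only assume the following.
\begin{itemize}
\item[]({\bf Span})\ Every branch has positive mass.
\end{itemize}
This says that $T$ is the smallest closed subtree containing $\rho$ and the support of $\mu$. It is the usual normalization for measured trees (see for instance \cite{DW}), and it follows from (Mes). In this paper, a {\it structured tree} is a complete rooted real tree with a compatible order and a non-zero finite Borel measure satisfying (Span).

\vspace{3mm}

Let $\cE_M$ be the set of lower semicontinuous functions $h:[0,M]\to[0,\infty]$ that are finite almost everywhere and vanish at $0$ and at $M$, and let $\cE=\bigcup_{M>0}\cE_M$. For $h\in\cE$, the space $Q_h$ need not be connected or complete, so we work with the complete tree that it spans. Here is an explicit model of that tree. Call {\it excursion interval of level} $a\ge0$ a connected component of the open set $\{h>a\}$. A {\it chain} of height $|\sigma|\in[0,\infty)$ is a family $\sigma=(\sigma_a)_{0\le a<|\sigma|}$, where $\sigma_a$ is an excursion interval of level $a$ and $\sigma_b\subset\sigma_a$ for $a\le b$. Let $T_h$ be the set of chains, with the following structure.
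\begin{itemize}
\item The root is the empty chain. The distance between $\sigma$ and $\sigma'$ is $|\sigma|+|\sigma'|-2c(\sigma,\sigma')$, where $c(\sigma,\sigma')=\sup\{a:\sigma_a=\sigma'_a\}$. Throughout, $\sup\emptyset=0$.
\item The order is lexicographic: a chain precedes its extensions, and two other chains are compared by the positions of their intervals at the first level where they differ.
\item If $h(t)<\infty$, then $p_h(t)$ is the chain of height $h(t)$ whose intervals contain $t$. The measure $\mu_h$ is the image of $\lambda$ under $p_h$.
\end{itemize}
The distance between $p_h(s)$ and $p_h(t)$ is $d_h(s,t)$ (Lemma \ref{tree}). We say that $h$ {\it codes} a structured tree if this tree is equivalent to $T_h$. For a branch $B$, let $L_B$ be the set of points that are smaller than every point of $B$. Our main result is the following.

\begin{theorem}\label{main}
The following assertions hold.
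\begin{itemize}
\item[(i)] For every $h\in\cE$, $T_h$ is a structured tree.
\item[(ii)] Every structured tree $(T,d,\rho,\le,\mu)$ is coded by a unique minimal $h\in\cE$. This function is given on $[0,\mu(T)]$ by
\begin{equation}\label{formula}
h(t)=\sup\{a:\ \mu(L_B)<t<\mu(L_B)+\mu(B)\ \hbox{for some branch $B$ of level $a$}\}.
\end{equation}
\item[(iii)] The tree has no other coding function in $\cE$ iff $\mu(\Sk(T))=0$.
\end{itemize}
\end{theorem}

\begin{remark}
By (i), none of the remaining hypotheses can be dropped. The value $\infty$ is also unavoidable. Take the infinite binary tree with unit edges, with any compatible order and any finite measure satisfying (Span), and follow a ray that turns left and right alternately. For any coding function, the excursion intervals along this ray shrink strictly from both sides every two steps. They therefore have a common point, where the function is infinite. \cq
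\end{remark}

Under (Mes), the plain quotient of \cite{Du} is enough, even without compactness. Let $\cG_M$ be the set of functions $g:[0,M]\to[0,\infty]$ that are finite almost everywhere, vanish at $0$, and satisfy
$$\liminf_{s\uparrow t}g(s)=g(t)\quad(0<t\le M),\qquad \liminf_{s\downarrow t}g(s)\le g(t)\quad(0\le t<M).$$
One-sided limits are always taken over $s\neq t$. Set $\cG=\bigcup_{M>0}\cG_M$. Then $\cH$ consists of the finite elements of $\cG$ whose one-sided limits exist.

\begin{theorem}\label{exact}
The following assertions hold.
\begin{itemize}
\item[(i)] For every $g\in\cG$, $Q_g$ is a structured tree satisfying (Mes).
\item[(ii)] Every structured tree satisfying (Mes) is equivalent to $Q_g$ for a unique minimal $g\in\cG$. It agrees with (\ref{formula}) outside a countable set.
\item[(iii)] For $g\in\cG$, the tree $Q_g$ is compact iff $g\in\cH$.
\end{itemize}
\end{theorem}

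\noindent Theorem 1.1 of \cite{Du} is thus the compact case of Theorem \ref{exact}. Theorems \ref{main} and \ref{exact} are proved in Section \ref{construc}.

\begin{corollary}\label{separable}
A non-empty metric space is isometric to $Q_g$ for some $g\in\cG$ iff it is a complete separable real tree.
\end{corollary}

\pfof{Corollary \ref{separable}} Structured trees are separable by Lemma \ref{topo}. Conversely, let $T$ be a complete separable real tree with more than one point (otherwise take $g=0$). Choose a root, a compatible order (Lemma \ref{lexico}) and a dense sequence $\sigma_n\ne\rho$. Let $\mu$ be the sum over $n$ of the uniform measures of mass $2^{-n}$ on $\lgeo\rho,\sigma_n\rgeo$. Every branch contains some $\sigma_n$, so $\mu(\,\rgeo x,y\lgeo\,)>0$ whenever $x\prec y$. If $\sigma<\sigma'$, the non-empty arc $\rgeo\sigma\wedge\sigma',\sigma'\lgeo$ lies strictly between $\sigma$ and $\sigma'$ by Lemma \ref{order}. Hence (Mes) holds and Theorem \ref{exact} applies. \cqfd

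Infinite measures can also be handled by a single function. If $\mu$ is finite on bounded sets, let $F(r)=\mu(\{\sigma:|\sigma|\le r\})$, with $F(0-)=0$, and set
$$\mu^\flat(d\sigma)=\frac{\mu(d\sigma)}{(1+F(|\sigma|-))\,(1+F(|\sigma|))}\;.$$

\begin{corollary}\label{infinite}
Consider the complete rooted real trees with a compatible order and a non-zero measure $\mu$ that is finite on bounded sets and satisfies (Span). Taking the minimal function of $(T,d,\rho,\le,\mu^\flat)$ defines a bijection from their equivalence classes onto the set of minimal $h\in\cE$ such that $\lambda(\{h\le r\})<1$ for all $r<\infty$.
\end{corollary}

\pfof{Corollary \ref{infinite}} If $A$ is positive, monotone and right-continuous, integration by parts gives $d(1/A)=-dA/(A(\cdot-)A)$. With $A=1+F$, we find that $\mu^\flat$ gives mass $1-1/(1+F(r))<1$ to the closed ball of centre $\rho$ and radius $r$. Conversely, let $\nu$ give mass $G(r)<1$ to this ball for each $r$. With $A=1-G$, we see that $\mu(d\sigma)=\nu(d\sigma)/((1-G(|\sigma|-))(1-G(|\sigma|)))$ is the only solution of $\mu^\flat=\nu$. Since $\mu$ and $\mu^\flat$ have the same null sets, Theorem \ref{main} completes the proof. \cqfd

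We next show that the coding is continuous in both directions. Given a structured tree of mass $1$, sample $n$ independent points with law $\mu$, rank them as $\xi_1\le\dots\le\xi_n$, and set $\xi_0=\rho$. We say that a sequence of such trees {\it converges} if, for each $n$, the matrix
$$R_n=\big(d(\xi_i,\xi_j)\big)_{0\le i,j\le n}$$
converges in law to that of the limiting tree. This is the ordered version of Gromov-weak convergence \cite{GPW}. For functions, $h_k\to h$ {\it in the sense of epigraphs} means that for every $t$ we have $\liminf h_k(t_k)\ge h(t)$ for all sequences $t_k\to t$, and $h_k(t_k)\to h(t)$ for at least one such sequence.

\begin{theorem}\label{homeo}
Let $T_k$, $k\ge1$, and $T$ be structured trees of mass $1$, with minimal functions $h_k$ and $h$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $T_k$ converges to $T$.
\item[(b)] $h_k\to h$ in measure on $[0,1]$, and $m_{h_k}\to m_h$ in measure on $[0,1]^2$.
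\item[(c)] $h_k\to h$ in measure and in the sense of epigraphs.
\end{itemize}
For this convergence, the equivalence classes of structured trees of mass $1$ form a Polish space.
\end{theorem}

Our last result concerns a tree with a probability measure but no order. We ask how regular a coding function can be made, if the order is ours to choose and (Min) is not required. For $x\prec y$, let
$$D(x,y)=\{\sigma\in T:\ |x|<|\sigma\wedge y|<|y|\}$$
be the arc $\rgeo x,y\lgeo$ together with everything grafted on it. A {\it gauge} is a function $\psi:(0,\infty)\to(0,\infty]$ that is finite near $0$ and satisfies $\psi(r+r')\ge\psi(r)+\psi(r')$. A gauge is non-decreasing, and $\psi(r)=O(r)$ as $r\to0$. We consider the condition
\begin{itemize}
\item[]({\bf Low})\ $\mu(D(x,y))\ge\psi(d(x,y))$ for all $x\prec y$,
\end{itemize}
which implies (Span). Set $\omega_h(\delta)=\sup\{|h(t)-h(s)|:|t-s|<\delta\}$. A coding function climbs from $x$ to $y$ while it explores a part of $D(x,y)$, so one might hope to achieve $\omega_h(\psi(r))=O(r)$. This is false in general. The correct time scale is
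$$\Psi(r)=N(r)\,\psi\Big(\frac r{N(r)}\Big),\qquad{\rm where}\quad N(r)=\Big\lceil24\log\frac1{\psi(r)}\Big\rceil$$
and $r$ is small. We call $r$ {\it dyadic} if $r=2^{-k}$ for an integer $k$.

\begin{theorem}\label{modulus}
Let $\psi$ be a gauge.
\begin{itemize}
\item[(i)] Let $T$ be a complete rooted real tree with a probability measure satisfying (Low). For almost every order given by the uniform shuffling of Section \ref{shuffle}, it is coded by a continuous function $h$ such that
$$\omega_h(\Psi(r)/8)\le3r\qquad\hbox{for all small enough dyadic } r.$$
\item[(ii)] There are a compact rooted real tree with a probability measure satisfying (Low), and a sequence of dyadic $r_j\to0$, such that for every compatible order and every coding function $h\in\cE$,
$$\omega_h(\Psi(r_j)/8)\ge r_j/30\qquad\hbox{for all } j.$$
\end{itemize}
\end{theorem}

\begin{comment}
For $\psi(r)=cr^p$ with $p\ge1$, the quantity $\Psi(r)$ is of order $r^p(\log1/r)^{1-p}$. Part (i) then gives
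$$\omega_h(\delta)=O\big(\delta^{1/p}(\log1/\delta)^{1-1/p}\big),$$
and (ii) shows that $O$ cannot be replaced by $o$. For $p=2$ this is the order of L\'evy's modulus for Brownian motion. The bound is optimal over the class of trees defined by (Low); a particular tree may admit a better one. \cq
\end{comment}

\begin{comment}
The closest earlier results that we know of are the following. Lambert and Uribe Bravo \cite{LU} code {\it locally compact} trees with a diffuse measure satisfying (Mes), by applying the compact theorem to each ball around the root. This gives a family of functions, which Corollary \ref{infinite} replaces by one. L\"ohr \cite[Section 4]{Lo} associates an unordered measured tree with each finite lower semicontinuous excursion. He introduces the convergence (c) and proves that it implies Gromov-weak convergence, but he does not treat the inverse problem. Foutel-Rodier, Lambert and Schertzer \cite{FLS} represent complete separable ultrametric measure spaces by nested open subsets of $(0,1)$. In our terms, this is the existence of a coding for some order when all the mass lies at one height. Gerstenberg \cite{Ge} describes sampling limits of ordered trees without a metric by sets of intervals. Aldous \cite[Theorem 20]{Al} relates ordered samples to convergence towards a continuous excursion. H\"older exponents of coding functions have been obtained for particular models, see for instance \cite{BR,BS}. Finally, Duquesne and Winkel \cite{DW} announce a companion paper on mass erasure for trees coded by lower semicontinuous functions. We have not seen it, and it may overlap with Theorems \ref{main} and \ref{homeo}.

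The idea of using the mass on the left as a clock comes from \cite{Du}, as does the shuffling, which goes back to \cite{Al}. Our construction differs from that of \cite{Du} in that it places whole branches on the time axis instead of points. The convergence of monotone sequences of points, for which compactness is used in \cite{Du}, is then not needed. \cq
\end{comment}

Section \ref{orders} collects the facts on branches and orders that we use. In Section \ref{construc} we study $T_h$, construct all the coding functions of a given tree, and prove Theorems \ref{main} and \ref{exact}. Section \ref{proper} contains the proofs of Theorems \ref{homeo} and \ref{modulus}.

\section{Branches and compatible orders.}\label{orders}

\subsection{Topological properties of branches.}

In any rooted real tree,
$$d(\sigma,\sigma')=|\sigma|+|\sigma'|-2|\sigma\wedge\sigma'|,\qquad |\sigma\wedge\sigma''|\ge\min(|\sigma\wedge\sigma'|,|\sigma'\wedge\sigma''|).$$
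Consequently the branches of level $a$ are open sets that partition $\{|\cdot|>a\}$, and a branch of level $b\ge a$ is contained in a unique branch of level $a$. In particular, two branches are nested or disjoint. We denote the base of $B$ by $x_B$.

\begin{lemma}\label{topo}
The following assertions hold.
\begin{itemize}
\item[(i)] Two disjoint branches are contained in two distinct branches with the same base.
\item[(ii)] Suppose that $T$ has countably many branches at each level, which is the case under (Span). Then $T$ is separable, and the branches together with $\emptyset$ form a $\pi$-system that generates its Borel sigma-field.
\end{itemize}
\end{lemma}

\pf (i) Let $B,B'$ be disjoint, pick $\sigma\in B$ and $\sigma'\in B'$, and set $c=|\sigma\wedge\sigma'|$. As $\sigma'\notin B$ and $\sigma\notin B'$, both levels are at least $c$. So $B\subset B(\sigma,c)$ and $B'\subset B(\sigma',c)$, and these two branches are distinct and based at $\sigma\wedge\sigma'$.

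(ii) Under (Span), the branches of a given level are disjoint and have positive mass, so there are countably many. Each $\sigma\ne\rho$ is a limit of points $\sigma(a)$ with $a<|\sigma|$ rational, and these are bases of branches of rational level. Thus $T$ is separable. The functions $|\cdot|$ and $|\sigma\wedge\cdot|$ are measurable for the sigma-field generated by the branches. Hence so is $d(\sigma,\cdot)$, and separability gives the result. \cqfd

For subsets of an ordered set, $A<A'$ means that each point of $A$ is smaller than each point of $A'$.

\begin{lemma}\label{order}
Let $\le$ be a compatible order on $T$.
\begin{itemize}
\item[(i)] Each branch is an interval for $\le$. So two disjoint branches are comparable, and so are a branch and a point outside it.
\item[(ii)] If $\sigma<\sigma'$, then $|\sigma\wedge\sigma'|<|\sigma'|$, and $\sigma<B(\sigma',a)$ whenever $|\sigma\wedge\sigma'|\le a<|\sigma'|$.
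\item[(iii)] For each branch $B$, the set $L_B$ is closed and contains $\lgeo\rho,x_B\rgeo$. If $T$ is separable, the order is a Borel subset of $T^2$.
\item[(iv)] (Mes) implies (Span).
\end{itemize}
\end{lemma}

\pf (i) If $\sigma_1\le\sigma_2\le\sigma_3$, then $|\sigma_1\wedge\sigma_2|\ge|\sigma_1\wedge\sigma_3|$ by (Or2). So a branch that contains $\sigma_1$ and $\sigma_3$ contains $\sigma_2$.

(ii) By (Or1), $\sigma'$ is not an ancestor of $\sigma$, which is the first claim. The interval $B(\sigma',a)$ contains $\sigma'$ but not $\sigma$, whence the second.

(iii) By (ii), the set $\{\sigma':\sigma'>\sigma\}$ is a union of branches, so it is open. Each point of $B$ has a strict ancestor in $B$, so $B$ has no least element. Therefore $L_B=\bigcap_{\sigma\in B}\{\sigma':\sigma'\le\sigma\}$ is closed. It contains $\lgeo\rho,x_B\rgeo$ by (Or1). By (ii) again, $\{(\sigma,\sigma'):\sigma<\sigma'\}$ is the union of the sets $L_B\times B$ over the branches of rational level, and there are countably many of these if $T$ is separable.

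(iv) The branch $B(\sigma,a)$ contains the order interval between $\sigma(b)$ and $\sigma$, for $a<b<|\sigma|$. \cqfd

\subsection{Construction of orders and uniform shuffling.}\label{shuffle}

By Lemma \ref{order}, a compatible order is determined by the way it compares branches with a common base. As in the compact case \cite[Proposition 2.4]{Du}, these comparisons can be chosen freely.

\begin{lemma}\label{lexico}
For each $x\in T$, let $\lhd_x$ be a strict linear order on the set of branches based at $x$. There is a unique compatible order on $T$ that induces all the $\lhd_x$.
\end{lemma}

\pf Add $x$ itself to the set ordered by $\lhd_x$, as a least element. For $\sigma\succeq x$, let $[\sigma]_x$ be $x$ if $\sigma=x$, and otherwise the branch based at $x$ that contains $\sigma$. If $\sigma\neq\sigma'$ and $x$ is a common ancestor, then $[\sigma]_x\ne[\sigma']_x$ iff $x=\sigma\wedge\sigma'$. We are forced to declare that $\sigma<\sigma'$ iff $[\sigma]_x\lhd_x[\sigma']_x$ for $x=\sigma\wedge\sigma'$. Then exactly one of $\sigma<\sigma'$ and $\sigma'<\sigma$ holds, and (Or1) is satisfied.

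Suppose that $\sigma_1<\sigma_2$ and $\sigma_2<\sigma_3$, and let $x$ be the highest common ancestor of the three points. The sequence $[\sigma_1]_x,[\sigma_2]_x,[\sigma_3]_x$ is non-decreasing for $\lhd_x$, and it is not constant by the choice of $x$. Hence $[\sigma_1]_x\lhd_x[\sigma_3]_x$. This gives $\sigma_1<\sigma_3$ and $\sigma_1\wedge\sigma_3=x\preceq\sigma_2$, that is, transitivity and (Or2). \cqfd

Let $T$ be separable. Each point is the base of countably many branches. A point that is the base of two or more is of the form $\sigma\wedge\sigma'$ with $\sigma,\sigma'$ in a fixed countable dense set, so there are countably many such points. Give the branches based at these points independent labels, uniform on $[0,1]$, and let $\lhd_x$ compare labels. The resulting random compatible order is the {\it uniform shuffling} of $T$.

\section{Construction of the coding functions.}\label{construc}

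\subsection{The tree coded by a semicontinuous function.}

Fix $h\in\cE_M$. Its excursion intervals are open subintervals of $(0,M)$, and $h\le a$ at both ends of an excursion interval of level $a$. Since $h$ attains its minimum on compact sets,
\begin{equation}\label{same}
\hbox{$s$ and $t$ lie in the same excursion interval of level $a$}\iff m_h(s,t)>a.
\end{equation}
For an excursion interval $I$ of level $a$, set $B_{a,I}=\{\sigma\in T_h:|\sigma|>a,\ \sigma_a=I\}$. The next lemma contains Theorem \ref{main} (i).

\begin{lemma}\label{tree}
$T_h$ is a structured tree. Its branches of level $a$ are the sets $B_{a,I}$, and $p_h^{-1}(B_{a,I})=I\cap\{h<\infty\}$. If $s<t$ and $h(s),h(t)<\infty$, then $|p_h(s)\wedge p_h(t)|=m_h(s,t)$ and
\begin{equation}\label{mono}
p_h(t)<p_h(s)\iff p_h(t)\prec p_h(s)\iff h(t)=m_h(s,t)<h(s).
\end{equation}
\end{lemma}

\pf Let $\sigma,\sigma'$ be chains. If they agree at some level, they agree at all lower levels. Suppose that $\sigma_a=\sigma'_a$. Pick $b$ with $a<b<\min(|\sigma|,|\sigma'|)$, and $t\in\sigma_b$, $t'\in\sigma'_b$. By (\ref{same}), $m_h(t,t')>a$, and the chains agree at all levels below $\min(b,m_h(t,t'))$. So the set of levels where they agree is exactly $[0,c(\sigma,\sigma'))$.

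Clearly $c(\sigma,\sigma'')\ge\min(c(\sigma,\sigma'),c(\sigma',\sigma''))$. Hence the distance on $T_h$ is a $0$-hyperbolic metric. The restrictions of $\sigma$ to $[0,a)$, for $0\le a\le|\sigma|$, form a geodesic from the root to $\sigma$. A connected $0$-hyperbolic metric space is a real tree \cite[Chapter 3]{Ev}, so $T_h$ is a real tree, with $|\sigma\wedge\sigma'|=c(\sigma,\sigma')$.

If $(\sigma^n)$ is a Cauchy sequence, then $|\sigma^n|$ has a limit $r$, and $c(\sigma^n,\sigma^k)\to r$ as $n,k\to\infty$. For each $a<r$, the interval $\sigma^n_a$ is thus eventually equal to some $\sigma_a$. The chain $(\sigma_a)_{a<r}$ is the limit of $\sigma^n$, which proves completeness.

We have $B(\sigma,a)=B_{a,\sigma_a}$, and the formula for $p_h^{-1}(B_{a,I})$ holds by the definition of $p_h$. As $h$ is finite almost everywhere, $B_{a,I}$ is not empty, so it is a branch. By Lemma \ref{topo}, $p_h$ is measurable, and $\mu_h(B_{a,I})=\lambda(I)>0$. The lexicographic order is that of Lemma \ref{lexico}, when branches with a common base are compared by the positions of their intervals. So it is compatible.

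Finally, (\ref{same}) gives $|p_h(s)\wedge p_h(t)|=m$, where $m=m_h(s,t)$. If $m=h(s)$, then $p_h(s)\preceq p_h(t)$. If $m=h(t)<h(s)$, then $p_h(t)\prec p_h(s)$. Otherwise $s$ and $t$ lie in distinct excursion intervals of level $m$, and $p_h(s)<p_h(t)$. This proves (\ref{mono}). \cqfd

We now express (Min) in terms of branches. For an excursion interval $I=(u,v)$, define the Borel set
$$E_I=\{t\in[v,M]:\ h(t)=m_h(v,t)\}.$$

\begin{lemma}\label{minimal}
Let $I=(u,v)$ be an excursion interval of level $a$, and let $B=B_{a,I}$. Then
\begin{equation}\label{left}
p_h^{-1}(L_B)=\big([0,u]\cap\{h<\infty\}\big)\cup E_I\qquad{\it and}\qquad p_h(E_I)\subset\Sk(T_h).
\end{equation}
Moreover, $S(h)$ is the union of all the sets $E_I$, and rational levels suffice in this union. Consequently, $h$ is minimal iff $\inf I=\mu_h(L_{B_{a,I}})$ for all $a$ and all $I$ of level $a$.
\end{lemma}

\pf Let $s\in I$. As $h(v)\le a$ and $h>a$ on $I$, we have
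\begin{equation}\label{shift}
m_h(s,t)=m_h(v,t)\le a<h(s),\qquad t\ge v.
\end{equation}
Choose $s$ with $h(s)<\infty$, and let $h(t)<\infty$. If $t\in I$, then $p_h(t)\in B$. Otherwise $p_h(t)\notin B$, so that $p_h(t)\in L_B$ iff $p_h(t)<p_h(s)$. When $t\le u$, this inequality holds by (\ref{mono}), because $p_h(s)\prec p_h(t)$ would force $p_h(t)\in B$. When $t\ge v$, (\ref{mono}) and (\ref{shift}) show that it holds iff $t\in E_I$, and that $p_h(t)\prec p_h(s)$ in that case. This proves (\ref{left}).

By (\ref{shift}), $E_I\subset S(h)$. Conversely, suppose that $s<t$ and $h(t)=m_h(s,t)<h(s)$. Take a rational $a\in[h(t),h(s))$ and the excursion interval $I=(u,v)$ of level $a$ that contains $s$. Then $v\le t$, and $t\in E_I$ by (\ref{shift}). Hence $h$ is minimal iff all the $E_I$ are null sets. The last claim follows, since (\ref{left}) gives $\mu_h(L_B)=u+\lambda(E_I)$. \cqfd

\subsection{Layouts of a structured tree.}

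Let $(T,d,\rho,\le,\mu)$ be a structured tree, and let $M=\mu(T)$.

\begin{definition}
A {\rm layout} of $T$ assigns to each branch $B$ an open interval $I_B\subset(0,M)$ of length $\mu(B)$, in such a way that $B'\subset B$ implies $I_{B'}\subset I_B$, and $B<B'$ implies $I_B<I_{B'}$.
\end{definition}

By Lemmas \ref{topo} (i) and \ref{tree}, the excursion intervals of any function that codes $T$ form a layout. Conversely, every layout comes from a coding function.

\begin{proposition}\label{layout}
Given a layout, set $h(t)=\sup\{a:t\in I_B\hbox{ for some branch $B$ of level }a\}$ for $t\in[0,M]$. Then $h\in\cE_M$, its excursion intervals of level $a$ are the $I_B$ with $B$ of level $a$, and
$$\jmath:\sigma\longmapsto\big(I_{B(\sigma,a)}\big)_{0\le a<|\sigma|}$$
is an equivalence from $T$ onto $T_h$.
\end{proposition}

\pf As $b$ decreases to $a$, the branch $B(\sigma,b)$ increases to $B(\sigma,a)$. The union of the $I_{B(\sigma,b)}$, $b>a$, is therefore an open subinterval of $I_{B(\sigma,a)}$ of the same length, so it is the whole interval. It follows that $h>a$ on $I_B$ if $B$ has level $a$. Conversely, if $h(t)>a$, then $t\in I_{B'}$ for some $B'$ of level greater than $a$, and $B'$ is contained in a branch of level $a$. Thus
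$$\{h>a\}=\bigcup_{B\ {\rm of\ level}\ a}I_B.$$
The intervals in this union are open, disjoint, and non-empty by (Span). So $h$ is lower semicontinuous, and they are its excursion intervals of level $a$. Moreover $h(0)=h(M)=0$, and $\lambda(\{h>a\})=\mu(\{|\cdot|>a\})$ tends to $0$ as $a\to\infty$. Hence $h\in\cE_M$.

The chains $\jmath(\sigma)$ and $\jmath(\sigma')$ agree at level $a$ iff $B(\sigma,a)=B(\sigma',a)$, that is iff $a<|\sigma\wedge\sigma'|$. So $\jmath$ is isometric, and it preserves the root. To see that it is onto, write a chain of height $r>0$ as $(I_{B_a})_{a<r}$, with $B_a$ of level $a$. For $a<b$, the intervals $I_{B_a}$ and $I_{B_b}$ meet, so $B_b\subset B_a$. The bases $x_a$ of the $B_a$ then satisfy $x_b\in B_a$ and $x_a=x_b(a)$. By completeness, $x_b$ converges as $b\uparrow r$ to a point $\sigma$ of height $r$ that descends from every $x_b$. Then $B(\sigma,a)=B_a$ for all $a<r$, and $\jmath(\sigma)$ is the given chain.

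The map $\jmath$ sends a branch $B$ of level $a$ onto $B_{a,I_B}$. It thus preserves the comparison of branches with a common base, hence the order by Lemma \ref{lexico}. It also preserves the masses of the branches and the total mass, hence the measure by Lemma \ref{topo} (ii). \cqfd

We need layouts in which a fraction $\kappa$ of the mass of each point of the skeleton is placed after its descendants, and the rest before them.

\begin{lemma}\label{kappa}
Let $\kappa\in[0,1]$, and set
$$u_B=\mu(L_B)-\kappa\,\mu(\lgeo\rho,x_B\rgeo),\qquad v_B=u_B+\mu(B).$$
The intervals $I_B=(u_B,v_B)$ form a layout. More precisely, if $B'\subset B$, then
\begin{align}
u_{B'}-u_B&=\mu(\{\sigma\in B:\sigma<B'\})-\kappa\,\mu(\,\rgeo x_B,x_{B'}\rgeo),\label{gapl}\\
v_B-v_{B'}&=\mu(\{\sigma\in B:\sigma>B'\})+\kappa\,\mu(\,\rgeo x_B,x_{B'}\rgeo).\label{gapr}
\end{align}
\end{lemma}

\pf Since $\lgeo\rho,x_B\rgeo\subset L_B$ and $L_B\cap B=\emptyset$, we have $0\le u_B<v_B\le M$. Let $B'\subset B$. Then $L_{B'}$ is the disjoint union of $L_B$ and $B\cap L_{B'}$, which gives (\ref{gapl}). Splitting $B$ into $B'$ and the points on either side of $B'$ gives (\ref{gapr}). Both quantities are non-negative, because $\rgeo x_B,x_{B'}\rgeo\subset B\cap L_{B'}$. So $I_{B'}\subset I_B$.

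Now let $B<B'$. By Lemma \ref{topo} (i) and the inclusion just proved, we may assume that $x_B=x_{B'}$. Then $u_{B'}-u_B=\mu(L_{B'}\setminus L_B)\ge\mu(B)$, so $I_B<I_{B'}$. \cqfd

\pfof{Theorem \ref{main}} Part (i) is in Lemma \ref{tree}. Let $h^\kappa$ be the coding function given by Lemma \ref{kappa} and Proposition \ref{layout}. The function $h^0$ is (\ref{formula}), and it is minimal by Lemma \ref{minimal}. Let $h$ be any minimal function that codes $T$. It is defined on $[0,\mu(T)]$. By Lemmas \ref{tree} and \ref{minimal}, its excursion intervals of level $a$ are the intervals $(\mu(L_B),\mu(L_B)+\mu(B))$, with $B$ of level $a$. So $\{h>a\}=\{h^0>a\}$ for all $a\geq0$, and $h=h^0$. This proves (ii).

If $\mu(\Sk(T))=0$, then (\ref{left}) shows that all the $E_I$ are null sets, for any coding function. All coding functions are then minimal, hence equal. The skeleton is the countable union of the arcs $\lgeo\rho,x_B\rgeo$ with $B$ of rational level. So if $\mu(\Sk(T))>0$, one of these arcs has positive mass, and $h^1$ is not minimal by Lemma \ref{minimal}. This proves (iii). \cqfd

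\subsection{Functions that visit every point.}

Let $\cE_M^+$ be the set of $h\in\cE_M$ such that $h(t)=\liminf_{s\downarrow t}h(s)$ for all $t\in[0,M)$.

\begin{lemma}\label{version}
For $h\in\cE^+_M$, set $g(0)=0$ and $g(t)=\liminf_{s\uparrow t}h(s)$ for $t\in(0,M]$. The map $h\mapsto g$ is a bijection from $\cE^+_M$ onto $\cG_M$. Moreover $g\ge h$, the set $\{g\ne h\}$ is countable, and
\begin{equation}\label{infs}
\inf_Jg=\inf_Jh\qquad\hbox{for every open interval } J\subset(0,M).
\end{equation}
Finally, $g$ is minimal iff $h$ is minimal.
\end{lemma}

\pf Lower semicontinuity gives $g\ge h$. If $h(t)<g(t)$, then $t$ is the right end of an excursion interval of any rational level in $[h(t),g(t))$. So there are countably many such $t$.

Let $s_0<t_0$ be in $J$, with $h(s_0)<a$. As $h\in\cE_M^+$, we can choose inductively $s_0<s_1<s_2<\dots<t_0$ with $h(s_n)<a$. The limit $s$ of this sequence is in $J$, and $g(s)\le a$. This proves (\ref{infs}). Therefore $g$ and $h$ have the same one-sided lower limits everywhere. It follows that $g\in\cG_M$ and that
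\begin{equation}\label{back}
h(t)=\liminf_{s\downarrow t}g(s)\quad(0\le t<M),\qquad h(M)=0.
\end{equation}
In particular the map is injective. Conversely, let $g\in\cG_M$ and define $h$ by (\ref{back}). Then $h\le g$, and $h\ge\inf_Jg$ on each open interval $J$. So (\ref{infs}) holds, and the lower limits of $h$ at $t$ are $h(t)$ from the right and $g(t)\ge h(t)$ from the left. Thus $h\in\cE_M^+$, and its image is $g$.

For the last claim, it is enough to show that $S(g)$ and $S(h)$ agree on $\{g=h\}$. Let $g(t)=h(t)=c$. If $t\in S(h)$, then $t\in S(g)$ because $g\ge h$. If $t\in S(g)$, there is $s<t$ with $g(s)>c$ and $g\ge c$ on $[s,t]$. By (\ref{infs}) and (\ref{back}), $h\ge c$ on $[s,t]$. Also $h>c$ on an interval $(s-\varepsilon,s)$. Hence $t\in S(h)$. \cqfd

\begin{proposition}\label{onto}
If $h\in\cE_M^+$ and $g\in\cG_M$ are as in Lemma \ref{version}, then $Q_g$ is equivalent to $T_h$ and satisfies (Mes).
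\end{proposition}

\pf Let $g(t)<\infty$. For each $a<g(t)$, there is a unique excursion interval $(u,v)$ of $h$ of level $a$ such that $u<t\le v$. These intervals form a chain $q(t)$ of height $g(t)$. It equals $p_h(t)$ when $g(t)=h(t)$, so the image of $\lambda$ under $q$ is $\mu_h$.

We first show that $q$ induces an isometric embedding of $Q_g$ in $T_h$. Let $s<t$, with $g(s),g(t)<\infty$. By the definition of $\cG_M$ and (\ref{infs}),
$$m_g(s,t)=\inf_{(s,t)}g=\inf_{(s,t)}h.$$
If $q(s)$ and $q(t)$ agree at level $a$, then $h>a$ on $(s,t)$, so $a\le m_g(s,t)$. Conversely, let $a<m_g(s,t)$. Then $h>a$ on $(s,t)$, at $s$ because $h\in\cE^+_M$, and on an interval $(s-\varepsilon,s)$ because $g(s)>a$. So the two chains agree at level $a$. Thus $|q(s)\wedge q(t)|=m_g(s,t)$, as required.

Next we show that $q$ is onto. We have $q(0)=\rho$, and we set $\ell(\rho)=0$. Let $\sigma\ne\rho$ be a chain, write $\sigma_a=(u_a,v_a)$, and set $\ell(\sigma)=\sup_au_a$. Suppose that $u_a=\ell(\sigma)$ for some $a$. Then $u_b=u_a$ for all $b\in[a,|\sigma|)$, so $h(u_a)=\liminf_{s\downarrow u_a}h(s)\ge|\sigma|$. This contradicts $h(u_a)\le a$. Therefore
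\begin{equation}\label{strict}
u_a<\ell(\sigma)\le v_a,\qquad 0\le a<|\sigma|.
\end{equation}
This gives $g(\ell(\sigma))\ge|\sigma|$. The reverse inequality holds because $u_a$ tends to $\ell(\sigma)$ strictly from the left, with $h(u_a)\le a$. Hence $q(\ell(\sigma))=\sigma$. Any $t$ with $q(t)=\sigma$ exceeds all the $u_a$, so $\ell(\sigma)$ is the first visit of $\sigma$.

Now let $\sigma<\sigma'$ in $T_h$. Set $c=|\sigma\wedge\sigma'|<|\sigma'|$ and $(u,v)=\sigma'_c$. Either $\sigma\prec\sigma'$, and all the intervals of $\sigma$ contain $(u,v)$; or $\sigma_c$ lies to the left of $(u,v)$. In both cases, by (\ref{strict}),
$$\ell(\sigma)\le u<\ell(\sigma')\le v.$$
So the order of first visits is the order of $T_h$. Finally, let $u<t<\ell(\sigma')$ and $g(t)<\infty$. The chain $q(t)$ has the interval $(u,v)$ at level $c$, so $u<\ell(q(t))\le t$. Therefore $\sigma<q(t)<\sigma'$. The points strictly between $\sigma$ and $\sigma'$ thus have mass at least $\ell(\sigma')-u>0$, which is (Mes). \cqfd

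\pfof{Theorem \ref{exact}} Part (i) follows from Lemma \ref{version} and Proposition \ref{onto}. Together with Theorem \ref{main}, they also give the uniqueness in (ii). For the existence and the last claim of (ii), it remains to show that the minimal function $h$ of a tree satisfying (Mes) lies in $\cE_M^+$.

If it does not, there are $t<M$ and $a,b,c$ with
$$h(t)<a<b<c<\liminf_{s\downarrow t}h(s).$$
Then $t$ is the left end of an excursion interval of level $a$ and of one of level $c$. Let $B\supset B'$ be the corresponding branches. By Lemma \ref{minimal}, $\mu(L_B)=t=\mu(L_{B'})$, so $\mu(B\cap L_{B'})=0$. But $B\cap L_{B'}$ is an interval for the order, and it contains the two points $\sigma(b)$ and $\sigma(c)$ for any $\sigma\in B'$. This contradicts (Mes).

We turn to (iii). If $g\in\cH$, then $Q_g$ is compact by \cite[Lemma 2.1]{Du}. Conversely, let $Q_g$ be compact, and let $h$ be given by (\ref{back}). As $T_h$ is bounded, $h$ has no excursion interval above some level. So $h$ and $g$ are bounded. Suppose that a one-sided limit of $g$ does not exist. Then there are $a<b$ and a monotone sequence $(t_n)$ with $g(t_{2n})>b$ and $g(t_{2n+1})<a$. This gives $d_g(t_{2n},t_{2k})\ge2(b-a)$ for $n\ne k$, which contradicts compactness. Hence $g\in\cH$. \cqfd

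\section{Properties of the coding functions.}\label{proper}

\subsection{Dependence on the tree.}

Let $\cK$ be the set of all lower semicontinuous functions from $[0,1]$ to $[0,\infty]$. We use the classical fact that convergence in the sense of epigraphs, also called $\Gamma$-convergence, makes $\cK$ a compact metrizable space: it is the Hausdorff convergence of the epigraphs in the compact square $[0,1]\times[0,\infty]$. See \cite{DM} and \cite[Section 4]{Lo}.

\begin{lemma}\label{epi}
If $f_k\to f$ in $\cK$, then $m_{f_k}\to m_f$ almost everywhere on $[0,1]^2$. If $f,f'\in\cK$ and $m_f=m_{f'}$ almost everywhere, then $f=f'$ on $(0,1)$.
\end{lemma}

\pf Let $s<t$. Apply the first half of the definition of convergence to minimizers of $f_k$ on $[s,t]$, along subsequences, and the second half to each point of $(s,t)$. This gives
$$m_f(s,t)\le\liminf_km_{f_k}(s,t)\le\limsup_km_{f_k}(s,t)\le\inf_{(s,t)}f.$$
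If the extreme terms differ, then $s$ or $t$ is an end of a component of $\{f>a\}$ for some rational $a$. There are countably many such points, whence the first claim. For the second, note that $m_f(s,u)\to f(t)$ as $s\uparrow t$ and $u\downarrow t$, by lower semicontinuity, and take this limit along pairs where $m_f=m_{f'}$. \cqfd

\pfof{Theorem \ref{homeo}} Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform points of $[0,1]$, and let $U_0=0$. If $h$ is minimal, then almost surely no $U_i$ is in $S(h)$, so $p_h(U_1)\le\dots\le p_h(U_n)$ by (\ref{mono}). Hence
\begin{equation}\label{sample}
R_n\ \hbox{has the law of}\ \big(d_h(U_i,U_j)\big)_{0\le i,j\le n}.
\end{equation}
For $1\le i<j$, the pair $(U_i,U_j)$ has a density. So (b) implies convergence in probability of the matrices in (\ref{sample}), and thus (a).

Assume (a). The variables $h(U_i)$ and $m_h(U_i,U_j)$ are linear functions of the matrix in (\ref{sample}). As $n$ and the indices vary, the densities of the $U_i$ are, up to constant factors, all the polynomials $t^\alpha(1-t)^\beta$ with integers $\alpha,\beta\geq0$. Those of the pairs $(U_i,U_j)$ are all the $s^\alpha(t-s)^\beta(1-t)^\gamma$ on $\{s<t\}$. These families span all polynomials in one and in two variables. Thus, for $\theta\in\{1,2\}$ and all polynomials $P$ and $Q$,
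$$\int_0^1e^{-\theta h_k}P\longrightarrow\int_0^1e^{-\theta h}P,\qquad\iint_{s<t}e^{-\theta m_{h_k}}Q\longrightarrow\iint_{s<t}e^{-\theta m_h}Q.$$
The case $\theta=1$ shows that the bounded sequences $e^{-h_k}$ and $e^{-m_{h_k}}$ converge weakly in $L^2$ to $e^{-h}$ and $e^{-m_h}$. The case $\theta=2$, with $P=Q=1$, shows that their norms converge to those of the limits. So they converge strongly. As $h$ and $m_h$ are finite almost everywhere, (b) follows.

By Lemma \ref{epi}, (c) implies (b). Assume (b), and let $f$ be a subsequential limit of $(h_k)$ in $\cK$. By Lemma \ref{epi}, $m_f=m_h$ almost everywhere, so $f=h$ on $(0,1)$. Also $f$ vanishes at $0$ and $1$, since the $h_k$ do. So $f=h$, and (c) follows from the compactness of $\cK$.

\vspace{2mm}

It remains to show that the minimal functions of $\cE_1$ form a Polish space for (c). We use twice that the zero set of a non-negative upper semicontinuous function is a $G_\delta$, and that a $G_\delta$ subset of a Polish space is Polish. Let $L^0$ be the Polish space of classes of real measurable functions on $[0,1]$, with convergence in measure. The set $Z$ of pairs $(f,\varphi)\in\cK\times L^0$ such that $f(0)=f(1)=0$ and $f\le\varphi$ almost everywhere is closed, as one sees by extracting almost everywhere convergent subsequences. On $Z$, the function $\int(e^{-f}-e^{-\varphi})$ is non-negative, and it is upper semicontinuous by Fatou's lemma. Its zero set is the image of $\cE_1$ under $h\mapsto(h,h)$. Hence $\cE_1$ is Polish.

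Take $n=2$. For $h\in\cE_1$ and $j\ge1$, set
$$\pi_j(h)=\bP\big(h(U_2)=m_h(U_1,U_2)\le h(U_1)-1/j\big).$$
By Lemma \ref{epi}, the law of $(h(U_1),h(U_2),m_h(U_1,U_2))$ depends continuously on $h\in\cE_1$. As $\pi_j(h)$ is the mass that it gives to a closed set, $\pi_j$ is upper semicontinuous. If $h$ is minimal, all the $\pi_j(h)$ vanish. If not, some $E_I$ has positive measure by Lemma \ref{minimal}, so the event $\{U_1\in I,\,U_2\in E_I\}$ has positive probability, and some $\pi_j(h)$ is positive by (\ref{shift}). The minimal functions therefore form a $G_\delta$ subset of $\cE_1$. \cqfd

\begin{remark}
The value $\infty$ matters here as well. L\"ohr \cite[Section 4]{Lo} considers the {\it everywhere finite} $f\in\cK$ with $f(0)=0$, under the convergence (c), and leaves open whether this space is Polish, or at least Lusin (a continuous injective image of a Polish space). It is neither. Otherwise it would be a Borel subset of $\cK$, by the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}. Let $C\subset(0,1)$ be a Cantor set and let $C_0$ be a countable dense subset of $C$. Write $C\setminus C_0$ as the intersection of a decreasing sequence of open sets $O_n\subset(0,1)$. For a non-empty compact set $A\subset C$, put
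$$f_A=\min\Big(\sum_n{\bf 1}_{O_n}\,,\ \frac1{{\rm dist}(\cdot,A)}\Big)\in\cK.$$
The map $A\mapsto e^{-f_A}$ is continuous from the Hausdorff metric to the uniform norm, so $A\mapsto f_A$ is continuous into $\cK$. Now $f_A(0)=0$, and $f_A$ is everywhere finite iff $A\subset C_0$. By a theorem of Hurewicz, the compact sets contained in $C_0$ do not form a Borel family \cite[Sections 27.B and 33.B]{Ke}. This is a contradiction. \cq
\end{remark}

\subsection{Modulus of continuity.}

\pfof{Theorem \ref{modulus} (i)} Equip $T$ with its uniform shuffling, and let $h=h^{1/2}$ be the coding function given by Lemma \ref{kappa} with $\kappa=1/2$. We identify $T$ with $T_h$ as in Proposition \ref{layout}. For $x\prec y$, set
$$\Lambda^-(x,y)=\tfrac12\,\mu(\,\rgeo x,y\lgeo\,)+\sum\mu(A),$$
where the sum is over the branches $A$ based at a point $z\in\,\rgeo x,y\lgeo$ and such that $A<B(y,|z|)$. Define $\Lambda^+(x,y)$ in the same way with $A>B(y,|z|)$. Then $\Lambda^-+\Lambda^+=\mu(D(x,y))$. Both variables depend only on the labels of the branches based in $\rgeo x,y\lgeo$, and they are exchanged when each label $U$ is replaced by $1-U$. So (Low) gives
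\begin{equation}\label{half}
\bP\big(\Lambda^\pm(x,y)\ge\tfrac12\psi(d(x,y))\big)\ge\tfrac12.
\end{equation}
If $a<b<|\sigma|$, $B=B(\sigma,a)$ and $B'=B(\sigma,b)$, then (\ref{gapl}) and (\ref{gapr}) give
\begin{equation}\label{gaps}
u_{B'}-u_B\ge\Lambda^-(\sigma(a),\sigma(b)),\qquad v_B-v_{B'}\ge\Lambda^+(\sigma(a),\sigma(b)).
\end{equation}

Fix $r$ with $\psi(r)<1$, and write $N=N(r)$. Call {\it $r$-step} a pair $(\sigma(jr),\sigma((j+1)r))$, where $j\ge0$ is an integer and $|\sigma|\ge(j+2)r$. We first count the $r$-steps. The sets $D(\sigma(ir),\sigma((i+1)r))$, $0\le i\le j+1$, are disjoint and have mass at least $\psi(r)$. So $j+2\le1/\psi(r)$; in particular $T$ and $h$ are bounded. For a given $j$, an $r$-step $(x,y)$ is determined by $y$. The descendants of $y$ have mass at least $\psi(r)$, and distinct points of the same height have disjoint sets of descendants. There are therefore at most $\psi(r)^{-2}$ $r$-steps in all.

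Cut an $r$-step $(x,y)$ into $N$ arcs of length $r/N$. The values of $\Lambda^-$ on these arcs are independent, and their sum is at most $\Lambda^-(x,y)$. By (\ref{half}) and Hoeffding's inequality, at least $N/4$ of them are at least $\frac12\psi(r/N)$, except on an event of probability at most $e^{-N/8}\le\psi(r)^3$. The same holds for $\Lambda^+$. So, with probability at least $1-2\psi(r)$,
\begin{equation}\label{good}
\min\big(\Lambda^-(x,y),\Lambda^+(x,y)\big)\ge\Psi(r)/8\qquad\hbox{for every $r$-step }(x,y).
\end{equation}
Since $\psi(r)=O(r)$, the Borel--Cantelli lemma shows that almost surely (\ref{good}) holds for all small enough dyadic $r$.

Assume (\ref{good}), and let $h(t)>h(s)+3r$. Set $\sigma=p_h(t)$ and $j=\lceil h(s)/r\rceil$, so that $|\sigma|>(j+2)r$. Let $B=B(\sigma,jr)$ and $B'=B(\sigma,(j+1)r)$. Then $t\in I_{B'}\subset I_B$, whereas $s\notin I_B$ because $h(s)\le jr$. By (\ref{gaps}) and (\ref{good}), $|t-s|\ge\Psi(r)/8$. Thus $\omega_h(\Psi(r)/8)\le3r$. As $\Psi(r)>0$ and $r$ can be arbitrarily small, $h$ is continuous. \cqfd

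The lower bound rests on the fact that a binary tree has a leftmost path, whatever the order. The subtrees grafted on that path may be heavy, but none of them is explored while the path is being climbed.

\vspace{3mm}

\pfof{Theorem \ref{modulus} (ii)} Let $r$ be so small that $N=N(r)\ge120$. Set
$$n=\lfloor N/24\rfloor\qquad{\rm and}\qquad\varepsilon=r/N,$$
so that $r/30\le n\varepsilon\le r$. Let $T^r$ be the full binary tree with $n$ generations, whose $2^{n+1}-2$ edges have length $\varepsilon$. Spread a mass $2\psi(\varepsilon)$ uniformly on each edge, and put an atom of mass $\psi(r)$ on each of the $2^n$ leaves. Since $2^n\le2\psi(r)^{-\log2}$, the total mass is at most
$$5\cdot2^n\psi(r)\le10\,\psi(r)^{1-\log2},$$
which tends to $0$ with $r$.

Let us check (Low) in $T^r$. Let $x\prec y$ and $s=d(x,y)\le r$. If $\rgeo x,y\lgeo$ contains a vertex, then $D(x,y)$ contains a leaf, so its mass is at least $\psi(r)\ge\psi(s)$. Otherwise the arc lies within an edge and has mass $2\psi(\varepsilon)s/\varepsilon$. This is at least $\psi(s)$, because $\psi(\varepsilon)\ge\lfloor\varepsilon/s\rfloor\psi(s)$ and $\lfloor\varepsilon/s\rfloor\ge\varepsilon/(2s)$.

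Choose dyadic $r_j\to0$ such that the masses of the trees $T^{r_j}$ add up to at most $1$. Glue these trees at their roots, and put the missing mass at the common root. The resulting tree $T$ is compact, and it carries a probability measure that satisfies (Low).

Take any compatible order on $T$ and any coding function $h$, and fix $r=r_j$. Leave the root along an edge of $T^r$, and at each later vertex enter the smaller of the two branches. This leads to a leaf $y$ of height $n\varepsilon$. Let $0<b<n\varepsilon$, $B=B(y,0)$ and $B'=B(y,b)$. By the choice of $y$,
$$B\cap L_{B'}=\ \rgeo\rho,y(b)\rgeo.$$
Let $u\le u'$ be the left ends of the excursion intervals of $h$ that correspond to $B$ and $B'$. By Lemma \ref{tree} and (\ref{left}), $p_h$ maps $(u,u']$ into $B\cap L_{B'}$. Hence
$$u'-u\le\mu(\,\rgeo\rho,y(b)\rgeo)\le2n\psi(\varepsilon)\le\Psi(r)/12.$$
Now $h(u)=0$, and $h>b$ just after $u'$. So $\omega_h(\Psi(r)/8)\ge b$. Letting $b$ increase to $n\varepsilon\ge r/30$ completes the proof. \cqfd

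We conclude with the qualitative content of Theorem \ref{modulus}. When the leaves are dense, the ``if'' part is in \cite[Proposition 4.3]{Du}; see also \cite[Theorem 15]{Al}.

\begin{corollary}
A complete rooted real tree with a probability measure satisfying (Span) is coded, for some compatible order, by a continuous real-valued function iff it is compact and the measure has full support.
\end{corollary}

\pf If $h$ is real-valued and continuous, then $p_h$ is continuous. Its image is compact and connected, contains the root and meets every branch. So it contains the bases of all branches, and being closed it is the whole of $T_h$. Thus $T_h$ is compact, and every non-empty open set has positive mass.

Conversely, let $T\neq\{\rho\}$ be compact and let $\mu$ have full support. Set
$$\psi(r)=\inf\{\mu(D(x,y)):\ x\prec y,\ d(x,y)=r\},$$
with $\inf\emptyset=\infty$. Cutting arcs in two shows that $\psi$ is superadditive, and it is finite near $0$. The set $D(x,y)$ contains the open ball of radius $r/2$ around the midpoint of $\lgeo x,y\rgeo$, so $\psi(r)>0$ by compactness and full support. Hence $\psi$ is a gauge for which (Low) holds, and Theorem \ref{modulus} (i) applies. \cqfd

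\end{document}
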